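\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{\Large\bf A short proof of the stationary heavy traffic limit\\ for a two-level single server queue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the two-level $GI/G/1$ queue, the inter-arrival distribution and the service speed depend on whether the queue length exceeds a threshold. Miyazawa proved that, under certain conditions, the scaled stationary queue length has a heavy traffic limit with a piecewise exponential density. We give a short, self-contained proof of all parts of his theorem. The proof applies the stationary equation to explicit polynomials in the two residual times, chosen so that every jump has mean exactly zero. This gives one estimate for time averages, and the limiting density is read off from it. Miyazawa's restriction on the inter-arrival variances is not needed. We also show by an example that his formula for the limiting weights of the two levels does not hold in the generality he conjectured.
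\end{abstract}

\section{Introduction}
\label{sec:intro}

We study a first-come first-served queue with one server and a threshold on the queue length. The server has two speeds, and switches between them whenever the threshold is crossed. There are also two inter-arrival distributions, but the choice between them is made only at arrival instants. Miyazawa \cite{M} introduced this model in connection with energy saving, and called it the 2-level $GI/G/1$ queue.

The main result of \cite{M}, Theorem 3.1 there, concerns the scaled stationary queue length in heavy traffic. It identifies the limiting conditional distribution on each side of the threshold, provided that this side keeps positive probability. It determines the limiting probabilities of the two sides if the two arrival rates are close or the workloads are exponential. Finally, it removes the proviso for the side with the larger arrival rate.

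The proof in \cite{M} uses the stationary equation, known as the basic adjoint relationship (BAR). Its test functions are those of Braverman, Dai and Miyazawa \cite{BDM17,BDM23}: exponentials of truncated residual times, with implicitly defined exponents. They leave jump terms at the threshold, which are expanded to second order under Palm distributions. A condition on the inter-arrival variances is then imposed to eliminate the second order terms. To our knowledge, no other proof has appeared. Kobayashi, Miyazawa and Sakuma \cite{KMS25,KMS26} apply the same method to the model of Atar and Miyazawa \cite{AM} and its extensions. In those models the arrival clock changes speed at the same instants as the server, so their results do not cover the present queue.

Our proof keeps the principle of \cite{BDM17} that test functions should have jumps of mean zero, but achieves this by linear interpolation. Let $L$ be the queue length, and let $U$ and $V$ be the residual inter-arrival time and workload, in units in which a fresh one has mean $1$. For any sequence $f$, the quantity
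\[
 (1-U)(1-V)f(L)+U(1-V)f(L-1)+(1-U)Vf(L+1)+UVf(L)
\]
has mean jump zero at every arrival and every departure, including those at the threshold. This and two similar polynomials give a discrete form of the stationary equation of a diffusion, with an explicit error bound (Lemma~\ref{lem:key}). The lemma controls both boundaries, and in the limit it yields tightness, the absence of atoms and the density together. No transforms, implicit exponents or expansions under Palm distributions are needed.

Several ingredients come from earlier work. For $f(k)=k$, the quantity above is the compensated queue length $L-U+V$ of Braverman and Scully \cite{BS}, who apply Taylor expansions to smooth functions of it. The same compensation underlies the decomposition of Daley and Miyazawa \cite{DM}. Guang, Chen and Dai \cite{GCD} use polynomials in queue lengths and residual times to obtain moment bounds from the BAR. Our last step, which matches the two levels, parallels the comparison of $\Delta^{(r)}_1$ and $\Delta^{(r)}_2$ in Section 5.1 of \cite{M}. We use no result of these papers in the proof.

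Section~\ref{sec:frame} describes the queue, and Section~\ref{sec:seq} gives the assumptions and the theorem. Section~\ref{sec:bar} derives the estimates from the BAR, and Section~\ref{sec:proof} proves the theorem. Section~\ref{sec:conc} answers two conjectures of \cite{M}. The BAR itself is justified in the Appendix.

\section{Framework for the two-level queue}
\label{sec:frame}

The queue is specified by an integer threshold $\ell\ge1$, service speeds $c_1,c_2>0$, and positive random variables $T_{e,1},T_{e,2},T_s$ with means $1/\lambda_1,1/\lambda_2,1/\mu$. The \emph{level} of a queue length $k\in\Z_+$ is $\iota(k)=1$ for $k\le\ell$, and $\iota(k)=2$ for $k>\ell$. Workloads are independent copies of $T_s$, and the server works at speed $c_{\iota(k)}$ while $k\ge1$ customers are present. An arrival that finds $k$ customers starts an inter-arrival time of \emph{type} $j=\iota(k+1)$, which is an independent copy of $T_{e,j}$. If an arrival and a departure coincide, the arrival is processed first.

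At time $t$, let $L(t)$ be the number of customers, $R_e(t)$ the time to the next arrival, and $R_s(t)$ the remaining workload of the customer in service. When $L(t)=0$, $R_s(t)$ is the workload of the next customer. We also record the type $J(t)$ of the current inter-arrival time, as \cite{M} does for the exponential case in its appendix. Put
\[
 U(t)=\lambda_{J(t)}R_e(t),\qquad V(t)=\mu R_s(t),\qquad X(t)=(L(t),J(t),U(t),V(t)).
\]
Between events, $U$ and $V$ decrease at the respective rates
\[
 \Lambda=\lambda_J,\qquad M=c_I\mu\,1(L>0),\qquad\text{where } I=\iota(L).
\]
Let $\xi_j=\lambda_jT_{e,j}$ for $j=1,2$ and $\xi_s=\mu T_s$. These variables have mean $1$. Each event draws a fresh copy of one of them, and changes the state as follows.
\begin{align*}
 \text{Arrival:}\quad &(k,j,0,v)\ \to\ (k+1,\iota(k+1),\xi_{\iota(k+1)},v),\\
 \text{Departure:}\quad &(k,j,u,0)\ \to\ (k-1,j,u,\xi_s),\qquad k\ge1.
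\end{align*}

A stationary version of $(L,R_e,R_s)$ extends to the whole time axis. Since $J(t)$ is a function of its past, $X(\cdot)$ is then stationary too, and we write $X=(L,J,U,V)$ for $X(0)$. The queue cannot grow between arrivals, so $L>\ell$ implies $J=2$. Thus $I$ and $J$ differ only on the event
\[
 G=\{L\le\ell,\ J=2\}.
\]

\section{A sequence of two-level queues}
\label{sec:seq}

We now index the queue by $r\in(0,1]$, marking its characteristics by the superscript $(r)$, and let $r\downarrow0$.

\subsection{Assumptions}

Let $\sigma^{(r)}_{e,i}$ and $\sigma^{(r)}_s$ be the standard deviations of $T^{(r)}_{e,i}$ and $T^{(r)}_s$. We assume the following for $i=1,2$.
\begin{itemize}
\item[(3.a)] The third moments of $T^{(r)}_{e,i}$ and $T^{(r)}_s$ are bounded in $r$.
\item[(3.b)] $\lambda^{(r)}_i,\mu^{(r)},c^{(r)}_i,\sigma^{(r)}_{e,i},\sigma^{(r)}_s$ have finite positive limits $\lambda_i,\mu,c_i,\sigma_{e,i},\sigma_s$.
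\item[(3.c)] $d^{(r)}_i\equiv c^{(r)}_i\mu^{(r)}-\lambda^{(r)}_i=r\mu b_i+o(r)$, where $b_1\in\R$ and $b_2>0$.
\item[(3.d)] $r\ell^{(r)}\to\ell_1\in(0,\infty)$.
\item[(3.e)] $d^{(r)}_2>0$ for all $r$.
\end{itemize}
In particular, $\lambda_i=c_i\mu$. Condition (3.e) is the stability condition. As in \cite{M}, each queue is taken in steady state. Our arguments apply to any stationary distribution, so its uniqueness plays no role.

\subsection{Main result}

Let $\alpha^{(r)}_e$ be the mean number of arrivals in $(0,1]$. Let $\nu^{(r)}$ be the distribution of $rL^{(r)}$, and define
\[
 \nu^{(r)}_i(B)=\P(rL^{(r)}\in B,\ I^{(r)}=i),\qquad
 \nu^{(r)}_{i|cd}(B)=\P(rL^{(r)}\in B\mid I^{(r)}=i),\qquad i=1,2.
\]
To describe their limits, put
\[
 \sigma_i^2=\lambda_i^2\sigma_{e,i}^2+\mu^2\sigma_s^2,\qquad
 \beta_i=\frac{2b_i}{c_i\sigma_i^2},\qquad
 S_1=[0,\ell_1],\qquad S_2=(\ell_1,\infty).
\]
Let $\widetilde\nu_{i|cd}$ be the probability distribution on $S_i$ with density proportional to $e^{-\beta_ix}$. Finally, let
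\begin{equation}
\label{eq:A}
 \widetilde A_1=
 \begin{cases}
 \dfrac{2b_2\ell_1}{c_2\sigma_1^2+2b_2\ell_1}, & b_1=0,\\[3mm]
 \dfrac{c_1b_2(e^{\beta_1\ell_1}-1)}{c_2b_1+c_1b_2(e^{\beta_1\ell_1}-1)}, & b_1\ne0,
 \end{cases}
 \qquad \widetilde A_2=1-\widetilde A_1.
\end{equation}
We write $\Rightarrow$ for weak convergence as $r\downarrow0$.

\begin{theorem}
\label{thm:main}
Under (3.a)--(3.e), the following statements hold.
\begin{itemize}
\item[(i)] For each $i=1,2$, if $\liminf_{r\downarrow0}\nu^{(r)}_i(\R_+)>0$, then $\nu^{(r)}_{i|cd}\Rightarrow\widetilde\nu_{i|cd}$.
\item[(ii)] If $\lambda^{(r)}_1-\lambda^{(r)}_2=o(\sqrt r)$, or if $T^{(r)}_s$ is exponential for every $r$, then
\[
 \nu^{(r)}\Rightarrow\widetilde A_1\widetilde\nu_{1|cd}+\widetilde A_2\widetilde\nu_{2|cd},
 \qquad \alpha^{(r)}_e\to\lambda_1\widetilde A_1+\lambda_2\widetilde A_2.
\]
\item[(iii)] If $\lambda_1>\lambda_2$, then $\nu^{(r)}_{1|cd}\Rightarrow\widetilde\nu_{1|cd}$. If $\lambda_1<\lambda_2$, then $\nu^{(r)}_{2|cd}\Rightarrow\widetilde\nu_{2|cd}$.
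\end{itemize}
\end{theorem}

\begin{remark}
This is Theorem 3.1 of \cite{M}, with three hypotheses relaxed. We omit its condition (3.f), that $\lambda_1=\lambda_2$ implies $\sigma_{e,1}=\sigma_{e,2}$. In (ii), we have $o(\sqrt r)$ in place of $O(r)$; by (3.c), either bound holds for $\lambda^{(r)}_1-\lambda^{(r)}_2$ exactly when it holds for $c^{(r)}_1-c^{(r)}_2$. Lastly, (3.d) replaces $r\ell^{(r)}=\ell_1+o(r)$, which forces $\ell_1>0$ because $\ell^{(r)}\ge1$.
\end{remark}

\section{BAR's with polynomial test functions}
\label{sec:bar}

In this section $r$ is fixed and sufficiently small, and we drop the superscript $(r)$. All parameters are those of the $r$-th queue. The letter $C$ denotes constants that depend neither on $r$ nor on the test function. For a function $g$ on $\Z_+$, let $\nabla g(k)=g(k+1)-g(k)$. The supremum norm is denoted by $\|\cdot\|$.

\subsection{Mean jumps and the BAR}

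By a \emph{test function} we mean a function $F(k,j,u,v)=f(k)+P(k,j,u,v)$ of the following kind. The sequence $f$ has bounded increments. The function $P$ is a polynomial in $(u,v)$, of degree at most $2$ in each variable and at most $3$ in total, with coefficients bounded in $(k,j)$. The mean jumps of $F$ at an arrival and at a departure are
\begin{align*}
 D_eF&=\E[F(k+1,\iota(k+1),\xi_{\iota(k+1)},v)]-F(k,j,0,v),\\
 D_sF&=\E[F(k-1,j,u,\xi_s)]-F(k,j,u,0),\qquad k\ge1.
\end{align*}
The next lemma is a form of the rate conservation law (see \cite{M94}), together with the usual moment bound for residual times. It is proved in the Appendix.

\begin{lemma}
\label{lem:bar}
We have $\alpha_e=\E[\Lambda]$ and $\E[U^2+V^2]\le C$. For every test function $F$,
\begin{equation}
\label{eq:bar}
 \E\big[\Lambda\,\partial_uF(X)+M\,\partial_vF(X)\big]
 =\E\Big[\sum\nolimits_e D_eF+\sum\nolimits_s D_sF\Big].
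\end{equation}
The sums run over the arrivals and the departures in $(0,1]$, respectively, and each term is evaluated at the state just before the event.
\end{lemma}

We call $F$ \emph{balanced} if $D_eF=D_sF=0$. The right side of \eqref{eq:bar} then vanishes.

\subsection{Asymptotic BAR for the queue length}

Define
\[
 \delta=M-\Lambda,\qquad m_j=\E[\xi_j^2],\qquad m_s=\E[\xi_s^2],\qquad
 a_j=\tfrac12\lambda_j(m_j+m_s-2),\qquad j=1,2.
\]
By (3.b), $|\delta|\le C$ and $1/C\le a_j\le C$.

\begin{lemma}
\label{lem:key}
For every bounded $g:\Z_+\to\R$,
\begin{equation}
\label{eq:key}
 \big|\E[\delta g(L)]-\E[a_J\nabla g(L)]\big|
 \le C\Big(\|\nabla^2g\|+\|\nabla g\|\sqrt{\E|\delta|}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $f(k)=\sum_{n=1}^kg(n)$ and $\gamma=\nabla g$, and set $\nabla\gamma(-1)=0$. We use the test functions
\begin{align*}
 F_1&=f(k)-u\,g(k)+v\,g(k+1)-uv\,\gamma(k),\\
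 F_2&=(u^2-m_ju)\big(\gamma(k)+v\nabla\gamma(k)\big),\\
 F_3&=(v^2-m_sv)\big(\gamma(k)-u\nabla\gamma(k-1)\big).
\end{align*}
All three are balanced. Indeed, fresh variables have mean $1$, so
\begin{align*}
 D_eF_1&=\big[f(k+1)-g(k+1)-f(k)\big]+v\big[g(k+2)-\gamma(k+1)-g(k+1)\big]=0,\\
 D_sF_1&=\big[f(k-1)+g(k)-f(k)\big]-u\big[g(k-1)+\gamma(k-1)-g(k)\big]=0.
\end{align*}
The first factor of $F_2$ is zero before an arrival and has mean zero after it. A departure leaves that factor unchanged, and takes the second factor from $\gamma(k)$ to a variable with mean $\gamma(k-1)+\nabla\gamma(k-1)=\gamma(k)$. The same argument applies to $F_3$, with arrivals and departures exchanged.

For $F_1$, the BAR \eqref{eq:bar} is the exact identity
\begin{equation}
\label{eq:exact}
 \E[\delta g(L)]=\E\big[(\Lambda V+MU-M)\gamma(L)\big].
\end{equation}
In the BAR's for $F_2$ and $F_3$, the terms containing $\nabla\gamma$ have degree at most $2$ in $(U,V)$. Since $\E[U^2+V^2]\le C$, these BAR's give
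\begin{equation}
\label{eq:avg}
 \big|\E[\Lambda(2U-m_J)\gamma(L)]\big|+\big|\E[M(2V-m_s)\gamma(L)]\big|\le C\|\nabla\gamma\|.
\end{equation}
Now substitute into \eqref{eq:exact} the algebraic identity
\[
 \Lambda V+MU-M=a_J+\tfrac12\Lambda(2U-m_J)+\tfrac12M(2V-m_s)+\delta\big(U-V+\tfrac12m_s-1\big).
\]
The first term gives $\E[a_J\gamma(L)]$, and the next two are bounded by \eqref{eq:avg}. By the Cauchy--Schwarz inequality and $\delta^2\le C|\delta|$, the last contributes at most $C\|\gamma\|\sqrt{\E|\delta|}$ in absolute value.
\end{proof}

\begin{remark}
For the ordinary $M/G/1$ queue and $g=1(\,\cdot>k)$ with $k\ge1$, \eqref{eq:exact} reduces to the known formula $\lambda\E[R_s;L=k]=(1-\lambda/\mu)\P(L>k)$; see \cite{F}.
\end{remark}

\subsection{Estimates at the boundaries}

The drift $\delta$ is of order $r$ except when the queue is empty or $G$ occurs. Precisely,
\begin{equation}
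\label{eq:delta}
 \delta=d_I-c_1\mu\,1(L=0)-(\lambda_2-\lambda_1)1_G.
\end{equation}
To estimate the last two terms, let $q=\P(G)$ and $w(k)=(\ell+1-k)^+$.

\begin{lemma}
\label{lem:bdry}
We have
\begin{gather}
 \E[w(L);G]\le C\sqrt q,\label{eq:near}\\
 |\lambda_2-\lambda_1|\,q+\E|\delta|\le Cr,\label{eq:small}\\
 q+\P(L=\ell)\le C\sqrt r.\label{eq:q}
\end{gather}
\end{lemma}

\begin{proof}
The test function $F=1(j=2)\,u\,(w(k)+v\nabla w(k))$ satisfies $D_sF=0$, for the same reason as $F_2$. It vanishes before an arrival because $u=0$. It also vanishes after an arrival, because then either $j=1$ or $k>\ell$. So $F$ is balanced. Since $\nabla w(k)=-1(k\le\ell)$, the BAR reads
\[
 \lambda_2\E[w(L);G]=\E[\Lambda V+MU;G].
\]
The Cauchy--Schwarz inequality now gives \eqref{eq:near}.

Next take $g=w$ in \eqref{eq:key}, which gives $|\E[\delta w(L)]|\le C$. By \eqref{eq:delta},
\[
 c_1\mu(\ell+1)\P(L=0)=\E[d_Iw(L)]-(\lambda_2-\lambda_1)\E[w(L);G]-\E[\delta w(L)]\le C,
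\]
where we used \eqref{eq:near} and $|d_I|w(L)\le Cr(\ell+1)\le C$. Hence $\P(L=0)\le Cr$ by (3.d). Taking $g=1$ in \eqref{eq:key} gives $\E[\delta]=0$. So \eqref{eq:delta} yields first $|\lambda_2-\lambda_1|q\le Cr$ and then $\E|\delta|\le Cr$. This is \eqref{eq:small}.

Finally, define $g$ by $g(0)=0$ and $\nabla g(k)=(1-\sqrt r\,|k-\ell|)^+$. Then $\|g\|\le3/\sqrt r$, $\|\nabla g\|=1$ and $\|\nabla^2g\|\le\sqrt r$. By \eqref{eq:key}, \eqref{eq:small} and $a_J\ge1/C$,
\[
 \P(L=\ell)\le\E[\nabla g(L)]\le C\sqrt r.
\]
On $G$ we have $1\le\nabla g(L)+\sqrt r\,w(L)$. With \eqref{eq:near}, this gives $q\le C\sqrt r$.
\end{proof}

For exponential workloads, $q$ satisfies an exact relation.

\begin{lemma}
\label{lem:exp}
If $T_s$ is exponential, then $\lambda_2q=d_2\P(L>\ell)$.
\end{lemma}

\begin{proof}
For $F=(k-\ell)^+-1(j=2)u$, we have $D_eF=0$ and $D_sF=-1(k>\ell)$. By \eqref{eq:bar}, departures from queue lengths above $\ell$ therefore occur at rate $\lambda_2\P(J=2)=\lambda_2(q+\P(L>\ell))$. By lack of memory, departures have stochastic intensity $M(t-)$ with respect to the history of $(L,J,U)$, and almost surely none coincides with an arrival. So the same rate equals $c_2\mu\P(L>\ell)$.
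\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We restore the superscript $(r)$, except on random variables and events. Parameters without it are again the limits in Section~\ref{sec:seq}. Note that
\[
 a^{(r)}_i\to a_i\equiv\tfrac12\lambda_i\sigma_i^2,\qquad \beta_i=\mu b_i/a_i.
\]
By \eqref{eq:small}, the numbers
\[
 \kappa^{(r)}=(\lambda^{(r)}_2-\lambda^{(r)}_1)\,q^{(r)}/r
\]
are bounded as $r\downarrow0$. Hence every sequence $r\downarrow0$ has a subsequence along which $\kappa^{(r)}$ converges to some $\kappa\in\R$, and each $\nu^{(r)}_i$ converges weakly to a measure $\nu_i$ on the compact space $[0,\infty]$. Here $\nu_1$ is carried by $[0,\ell_1]$ and $\nu_2$ by $[\ell_1,\infty]$. Their total masses $A_1$ and $A_2$ add up to $1$. It suffices to prove the conclusions of the theorem along each such subsequence, so we fix one.

\begin{proposition}
\label{pro:limit}
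There are constants $H_1,H_2\ge0$ with $H_2-H_1=\kappa$ such that
\[
 \nu_i(dx)=\frac{H_i}{a_i}\,e^{-\beta_i(x-\ell_1)}\,1(x\in S_i)\,dx,\qquad i=1,2.
\]
In particular, neither measure has mass at $0$, $\ell_1$ or $\infty$.
\end{proposition}

\begin{proof}
Let $\phi$ be a Lipschitz function on $[0,\infty)$ with compact support, and put $\Phi(x)=\int_0^x\phi(y)dy$. For $g(k)=\Phi(rk)/r$, we have $\nabla g(k)=\phi(rk)+O(r)$ uniformly in $k$, and so $\|\nabla^2g\|=O(r)$. By \eqref{eq:key} and \eqref{eq:small},
\[
 \E[a^{(r)}_J\phi(rL)]=r^{-1}\E[\delta\,\Phi(rL)]+O(\sqrt r).
\]
On the left we may replace $J$ by $I$, because $q^{(r)}\to0$. On the right we insert \eqref{eq:delta}. The term for $L=0$ vanishes since $\Phi(0)=0$. On $G$ we have $r^{-1}|\Phi(rL)-\Phi(r\ell^{(r)})|\le\|\phi\|w(L)$, and $\E[w(L);G]\to0$ by \eqref{eq:near}. Therefore
\[
 \E[a^{(r)}_I\phi(rL)]=\E[r^{-1}d^{(r)}_I\Phi(rL)]-\kappa^{(r)}\Phi(r\ell^{(r)})+o(1).
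\]
Both $\phi$ and $\Phi$ extend continuously to $[0,\infty]$. Passing to the limit and using Fubini's theorem, we obtain
\[
 \sum_{i=1,2}a_i\int\phi\,d\nu_i=\sum_{i=1,2}\mu b_i\int\Phi\,d\nu_i-\kappa\Phi(\ell_1)=\int_0^\infty\phi(x)H(x)\,dx,
\]
where
\begin{equation}
\label{eq:H}
 H(x)=\sum_{i=1,2}\mu b_i\,\nu_i((x,\infty])-\kappa\,1(x<\ell_1).
\end{equation}

Since $\phi$ is arbitrary, the finite measure $a_1\nu_1+a_2\nu_2$ has density $H$ on $[0,\infty)$. Thus neither $\nu_i$ has an atom there, and $\nu_i$ has density $H/a_i$ on $S_i$. The function $H$ is integrable and tends to $\mu b_2\nu_2(\{\infty\})$ at infinity, so $\nu_2(\{\infty\})=0$. By \eqref{eq:H}, $H$ is absolutely continuous in the interior of $S_i$, with $H'=-(\mu b_i/a_i)H=-\beta_iH$. Hence $H(x)=H_ie^{-\beta_i(x-\ell_1)}$ there, with $H_i\ge0$. The jump of $H$ at $\ell_1$ is $H_2-H_1$, and by \eqref{eq:H} it equals $\kappa$.
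\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{pro:limit}, no mass escapes to infinity, and $\nu^{(r)}_i\Rightarrow A_i\widetilde\nu_{i|cd}$ on $\R_+$ along the subsequence, where
\begin{equation}
\label{eq:mass}
 A_1=\frac{2H_1}{\lambda_1\sigma_1^2}\int_0^{\ell_1}e^{\beta_1y}dy,\qquad A_2=\frac{H_2}{\mu b_2}.
\end{equation}
Thus $\nu^{(r)}_{i|cd}\Rightarrow\widetilde\nu_{i|cd}$ whenever $A_i>0$. This proves (i).

For (ii), we claim that $H_1/\lambda_1=H_2/\lambda_2$. If $\lambda^{(r)}_1-\lambda^{(r)}_2=o(\sqrt r)$, then $\lambda_1=\lambda_2$, and $\kappa=0$ by \eqref{eq:q}. If the workloads are exponential, Lemma~\ref{lem:exp} and \eqref{eq:mass} give $\kappa=(1-\lambda_1/\lambda_2)\mu b_2A_2=(1-\lambda_1/\lambda_2)H_2$. In both cases the claim follows from $H_1=H_2-\kappa$. As $A_1+A_2=1$, both $H_i$ are then positive, and \eqref{eq:mass} with $\lambda_2=c_2\mu$ gives
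\[
 \frac{A_1}{A_2}=\frac{2b_2}{c_2\sigma_1^2}\int_0^{\ell_1}e^{\beta_1y}dy=\frac{\widetilde A_1}{\widetilde A_2}.
\]
So $A_i=\widetilde A_i$, which gives the limit of $\nu^{(r)}$. By Lemma~\ref{lem:bar},
\[
 \alpha^{(r)}_e=\E[\lambda^{(r)}_J]=\E[\lambda^{(r)}_I]+r\kappa^{(r)}\to\lambda_1\widetilde A_1+\lambda_2\widetilde A_2.
\]

For (iii), if $\lambda_1>\lambda_2$, then $\kappa\le0$ and so $H_1\ge H_2$. Since $H_1$ and $H_2$ are not both zero, $A_1>0$. Likewise, $\lambda_1<\lambda_2$ gives $H_2\ge H_1$ and $A_2>0$. We conclude as in (i).
\end{proof}

\section{Concluding remarks}
\label{sec:conc}

We close with two conjectures of \cite{M}. The first, in Remark 5.1 there, is that $\P(L^{(r)}=\ell^{(r)})\to0$. It is confirmed by \eqref{eq:q}.

The second, in Remark 3.2 there, is that the limit of $\nu^{(r)}$ in (ii) holds without either condition of (ii). This is false. Take $r=1/n$, $\ell^{(r)}=n$, $c^{(r)}_1=2$ and $c^{(r)}_2=1+r$, and let $2T_{e,1}$, $T_{e,2}$ and $T_s$ be uniform on $[0.9,1.1]$. All standing assumptions of \cite{M} hold, with $\lambda_1=2$, $b_1=0$ and $\lambda_2=\mu=b_2=\ell_1=1$.

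Consider an arrival that ends an interval of type 1 and starts one of type 2. The queue length was $n$ throughout the former interval, so the customer in service has received at least $0.9$ units of work. This customer leaves within time $0.2$, and the next one within a further $0.55$. The following arrival comes after at least $0.9$. It therefore finds fewer than $n$ customers and starts an interval of type 1. Hence, once an interval of type 1 has occurred, the queue length never exceeds $n+1$.

Such an interval occurs almost surely. Otherwise the server would stay busy forever at speed at least $1+r$ while work arrives at rate $1$, contrary to the law of large numbers. So $\P(L^{(r)}>n+1)=0$ in steady state, and Proposition~\ref{pro:limit} gives $A_2=0$. Thus $\nu^{(r)}$ converges weakly to the uniform distribution on $[0,1]$, although $\widetilde A_2>0$ in \eqref{eq:A}.

\appendix
\section*{Appendix}
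\setcounter{section}{1}
\setcounter{equation}{0}

\subsection{Proof of Lemma~\ref{lem:bar}}

Let $N$ be the number of events in $(0,1]$, which is almost surely finite by the law of large numbers. Let $W_n$ be the value of $1+U+V$ just before the $n$-th event, and let $\eta_n$ be the variable drawn at this event. The history before the draw determines whether $n\le N$, and, given this history, $\eta_n$ is distributed as the appropriate one of $\xi_1,\xi_2,\xi_s$. So, in the expectation of a sum over $n\le N$, we may average the $n$-th term over $\eta_n$, provided that the terms are nonnegative or their absolute values have an integrable sum.

For any $F$ that is polynomial in $(u,v)$, put $Y(t)=F(X(t))$. Then $Y(1)-Y(0)=Q-K$, where $Q$ is the sum of the jumps at the $N$ events and
\[
 K=\int_0^1(\Lambda\,\partial_uF+M\,\partial_vF)(X(t))\,dt.
\]
Let $\tau_p(y)=\max(-p,\min(y,p))$. By stationarity, $\tau_p(Y(1))-\tau_p(Y(0))$ has mean zero. Its positive and negative parts increase to those of $Q-K$ as $p\to\infty$, so $\E[(Q-K)^+]=\E[(Q-K)^-]$. Adding $\E[\min(Q,K)]$ to both sides gives
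\begin{equation}
\label{eq:rcl}
 \E[Q]=\E[K]
\end{equation}
whenever $Q$ and $K$ are both nonnegative or both integrable.

We first use the nonnegative case. The choice $F=u$ gives $\alpha_e=\E[\Lambda]$, and $F=u+v$ gives $\E[N]=\E[\Lambda+M]\le C$. Then $F=u^3+v^3$ and (3.a) give
\[
 3\E[\Lambda U^2+MV^2]=\E\Big[\sum_{n\le N}\eta_n^3\Big]\le C\,\E[N]\le C.
\]
This bounds $\E[U^2]$ and $\E[V^2;L>0]$. When $L=0$, $V$ is the normalized workload of a customer yet to arrive, so $\E[V^2;L=0]\le\E[\xi_s^2]$. Hence $\E[U^2+V^2]\le C$. The $n$-th jump of $F=(1+u+v)^3$ is at least $3\eta_nW_n^2$, so \eqref{eq:rcl} also gives
\[
 \E\Big[\sum_{n\le N}W_n^2\Big]\le\E\big[(\Lambda+M)(1+U+V)^2\big]<\infty.
\]

Now let $F$ be a test function. Up to a constant depending on $F$, its partial derivatives are bounded in absolute value by $(1+u+v)^2$, and its $n$-th jump by $(1+\eta_n)^2W_n^2$. Thus the integrand of $K$ and the sum of the absolute jumps are integrable. So \eqref{eq:rcl} applies, and $\E[K]$ is the left side of \eqref{eq:bar} by stationarity. Averaging each jump over $\eta_n$ turns $\E[Q]$ into the right side. \qed

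\end{document}
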